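\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of quantitative uniqueness at the boundary]
{A short proof of quantitative uniqueness at the boundary of
$C^{1,\operatorname{Dini}}$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Garofalo proved that a normalized solution of $\dv(ADu)=Vu$, with
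$A$ and $V$ Lipschitz, which is zero on part of the boundary of a
$C^{1,\operatorname{Dini}}$ domain, vanishes there to order at most
$C(1+\|V\|_{W^{1,\infty}}^{1/2})$. We give a short proof. The shape of the
boundary is built into the weight of a single Carleman estimate, which is
obtained with one multiplier. We need no frequency function, no transformation
of the domain, no iteration over scales, and no regularity of $Du$ at the
boundary.
\end{abstract}

\maketitle

\section{Introduction}

The vanishing order of a function $u$ at $x_0$ is the supremum of the exponents
$k$ for which $\sup_{B_r(x_0)}|u|=O(r^k)$ as $r\to0$. For a Laplace
eigenfunction on a compact manifold, Donnelly and Fefferman \cite{DF} bounded it
by a multiple of the square root of the eigenvalue, and spherical harmonics show
that this cannot be improved. For the equation $\Delta u=Vu$, Kukavica
\cite{Ku1} found a bound linear in $\|V\|_{W^{1,\infty}}$. The square root was
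later reached by Bakri \cite{Bk}, through Carleman estimates, and by Zhu
\cite{Zhu}, through a weighted form \cite{Ku2} of the frequency function of
Almgren and Garofalo--Lin \cite{GL}.

Banerjee and Garofalo extended the square-root bound to variable coefficients
and to boundary points of Dini domains \cite[Theorem 1.1]{BG}. The purpose of
this note is to give a simpler proof of their theorem, which reads as follows.

\begin{thrm}\label{main}
Let $\Om\subset\Rn$, $n\ge2$, be a $C^{1,\operatorname{Dini}}$ domain. Assume
that the real matrix $A$ and the real potential $V$ satisfy
\[
\lambda|\xi|^2\le\la A(x)\xi,\xi\ra\le\lambda^{-1}|\xi|^2,\qquad
\|A\|_{C^{0,1}(\overline\Om)}\le K,\qquad \|V\|_{W^{1,\infty}(\Om)}\le M.
\]
Let $\Gamma\subset\p\Om$ be relatively open, and let
$u\in W^{1,2}(\Om)\cap C(\Om\cup\Gamma)$ be a weak solution of
\begin{equation}\label{eq}
Lu:=\dv(A(x)Du)=V(x)u\ \text{ in }\Om,\qquad u=0\ \text{ on }\Gamma,
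\end{equation}
with $|u|\le C_0$. Suppose that $x_0\in\Gamma$, that
$\p\Om\cap B_2(x_0)\subset\Gamma$, and that $\sup_{\Om\cap B_1(x_0)}|u|\ge1$.
Then
\begin{equation}\label{goal}
\|u\|_{L^\infty(\Om\cap B_r(x_0))}\ge r^{C(1+\sqrt M)},\qquad 0<r<r_0,
\end{equation}
where $C,r_0>0$ depend only on $n,\lambda,K,C_0$ and the
$C^{1,\operatorname{Dini}}$-character of $\Om$.
\end{thrm}

The earlier treatments of Dini boundaries known to us rest on the monotonicity
of a frequency function. This requires a star-shaped domain, which is arranged
in one of two ways. Adolfsson and Escauriaza \cite{AE} make a nonlinear change
of variables; see also \cite{KZ}. Kukavica and Nystr\"om \cite{KN} move the
center of the balls into the domain at each dyadic scale, and multiply the
resulting errors. The proof in \cite{BG} takes the second road. At each scale it
must also renormalize $A$ and carry along the weights $(r^2-|x|^2)^{\sqrt M}$,
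and it relies on the boundary $C^1$ regularity of \cite{Li}. One can avoid those
weights by the familiar device of adding variables: if $k^2=2M$, then
$U=u(x)e^{ks}\cos kt$ solves $LU+(1-V/k^2)U_{ss}+U_{tt}=0$. One may then appeal
to doubling inequalities for equations without potential, such as those of
\cite{AE} or of Zhu and Zhuge \cite[Section 3]{ZZ}. But their proofs again
consist of a monotonicity formula and one of the two geometric constructions.
The recent doubling estimate of Wang and Zhu \cite{WZ}, for $\Delta+V$ with
$V\in L^p$ in Dini domains, also uses a weighted frequency.

We replace all of this by one integral inequality. To describe it, let $0$ be a
boundary point with outer normal $e_n$, let $A(0)=I$, and let $\om$ be a smooth
Dini modulus that dominates the oscillation of the normal. In the usual Carleman
weight we replace $|x|$ by
\[
\rho(x)=|x|+\om(|x|)\,x_n .
\]
Then $AD\rho$ points out of $\Om$, so the boundary contributes with the good
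sign. The price is an error of relative size $\om$, and the variable
coefficients produce an error of the same kind. Both are absorbed by letting the
slope of the weight, as a function of $\log\rho$, decrease at a rate
proportional to $\om$. The Dini condition says exactly that this slope stays
bounded away from zero.

The ingredients have precedents. The function $\rho$ is, to first order, the
modulus of the change of variables in \cite{AE}. The multiplier method with a
convexified weight follows the interior estimate of Escauriaza and Vessella
\cite{EV}; see also \cite{BGM}. Keeping $V$ inside the operator in order to gain
the square root is the idea of \cite{DF} and \cite{Bk}. One-sided inner
variations were used as a substitute for the Rellich identity in Dini domains by
Ognibene and Velichkov \cite{OV}. The cutoff and chain-of-balls arguments are
standard. What we contribute is the choice of a weight that lets a single
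computation handle the boundary, the coefficients and the potential together.
Apart from basic facts on Sobolev spaces, the only result we quote is the local
boundedness of weak solutions, see \eqref{moser}.

Section \ref{S:geo} constructs $\rho$, and Section \ref{S:carl} proves the
Carleman estimate. In Section \ref{S:growth} we deduce a growth lemma that holds
at interior and boundary points alike. Section \ref{S:proof} completes the proof
of Theorem \ref{main}.

\section{Local geometry and a tilted distance function}\label{S:geo}

We first fix the class of domains and our conventions, and then introduce the
function $\rho$.

\begin{dfn}\label{D:dini}
A bounded connected open set $\Om$ is a \emph{$C^{1,\operatorname{Dini}}$
domain} if there are $R_*\in(0,\frac12]$ and a nondecreasing function $\psi$ on
$[0,1]$, with $\int_0^1\psi(s)\frac{ds}s<\infty$, for which the following holds.
Every $z\in\p\Om$ is the origin of orthonormal coordinates $(x',x_n)$ in which
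\[
\Om\cap B_{R_*}=\{x\in B_{R_*}: x_n<\varphi(x')\},
\]
where $\varphi(0)=0$, $D\varphi(0)=0$, and $D\varphi$ has modulus of continuity
$\psi$. The \emph{character} of $\Om$ consists of $R_*$, $\psi$ and $\diam\Om$.
\end{dfn}

The size of $\Om$ enters only through the length of a chain of balls, as it does
in \cite[Lemma 6.1]{BG}. A constant is called \emph{universal} if it depends
only on $n,\lambda,K,C_0$ and the character of $\Om$. The letters $c,C$ and the
symbol $O(\cdot)$ always refer to positive universal constants. We may assume
that $\psi(s)\ge s$. We take $A$ symmetric, as is tacitly done in \cite{BG};
Remark \ref{R:sym} removes this restriction. We also extend the entries of $A$
to $\Rn$ with the same Lipschitz constants.

For a constant $\Lambda\ge1$, to be chosen in Lemma \ref{L:rho}, put
\[
\om(r)=6\Lambda\int_0^1\frac{r}{(r+s)^2}\,\psi(s)\,ds,\qquad r>0 .
\]
This function is smooth, and
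\begin{equation}\label{om}
\om\ge\Lambda\psi\ \text{ on }(0,\tfrac12],\qquad r|\om'|\le\om,\qquad
r^2|\om''|\le2\om,\qquad \int_0^\infty\om(r)\frac{dr}r<\infty .
\end{equation}
The first property follows by integrating over $r<s<2r$ only. The next two hold
for the kernel $r/(r+s)^2$, and the last is Fubini's theorem. Since the kernel
is at most $1/s$, dominated convergence gives $\om(0^+)=0$. The second property
shows that $\om(r)$ and $\om(\tilde r)$ are comparable when $r$ and $\tilde r$
are. From now on, $\om$ without an argument means $\om(|x|)$.

Fix any $y\in\overline\Om$ and let $a=\dist(y,\p\Om)$. If $a<R_*/2$, take the
coordinates of Definition \ref{D:dini} at a nearest boundary point, so that
$y=-ae_n$, and translate the origin to $y$. In $B_{R_*/2}$ the domain is then
$\{x_n<a+\varphi(x')\}$. Since $a\ge0$, the outer unit normal $\nu$ and the
height $x_n$ satisfy
\begin{equation}\label{bdry}
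|\nu(x)-e_n|\le\psi(|x|),\qquad x_n\ge-|x|\,\psi(|x|),\qquad
x\in\p\Om\cap B_{R_*/2}.
\end{equation}
If $a\ge R_*/2$, take any orthonormal coordinates centered at $y$; then
\eqref{bdry} is vacuous. In both cases we define
\[
d(x)=\la A(0)^{-1}x,x\ra^{1/2},\qquad \rho=d+\om\,x_n,\qquad
Z=\rho\,AD\rho,\qquad \mu=\la AD\rho,D\rho\ra .
\]
We write $Zg=\la Z,Dg\ra$, so that $Z\rho=\mu\rho$.

\begin{lemma}\label{L:rho}
There are universal $\Lambda\ge1$ and $R_0\le R_*/2$ such that, in
$B_{R_0}\setminus\{0\}$,
\begin{itemize}
\item[(i)] $\frac{\sqrt\lambda}2|x|\le\rho\le\frac2{\sqrt\lambda}|x|$, \
$|D\rho|\le C$, \ $|Z|\le C|x|$, \ and \ $\mu\ge\frac12$;
\item[(ii)] $DZ=I+O(\om)$, \ $\mu=1+O(\om)$, \ and \ $Z\mu=O(\om)$ almost
everywhere;
\item[(iii)] $\la Z,\nu\ra>0$ on $\p\Om$.
\end{itemize}
\end{lemma}

\begin{proof}
Whatever $\Lambda$ is, we take $R_0$ so small that $\om\le\lambda^2/4$ in
$B_{R_0}$. Then the constants in this proof depend only on $n,\lambda,K$, and
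not on $\Lambda$. We have
\[
D\rho=Dd+\om\,e_n+\om'(|x|)\,x_n\frac{x}{|x|},\qquad A(0)Dd=\frac xd .
\]
Write $g=O_1(\om)$ if $|g|+|x||Dg|\le C\om$. By \eqref{om} and the inequality
$\om\ge|x|$,
\[
\rho/d=1+O_1(\om),\qquad D\rho=Dd+O_1(\om),\qquad A=A(0)+O_1(\om).
\]
As $d$ is homogeneous of degree one, the product rule gives $Z=x+|x|\,O_1(\om)$
and $\mu=1+O_1(\om)$. Together with
$\sqrt\lambda|x|\le d\le|x|/\sqrt\lambda$, this proves (i) and (ii) for small
$R_0$.

On $\p\Om$ we may replace $A$ by $A(0)$ and $\nu$ by $e_n$ at a cost of
$C\psi(|x|)$. Hence
\[
\la AD\rho,\nu\ra\ \ge\ \om\,\la A(0)e_n,e_n\ra
+\frac{x_n}{d}\Big(1+d\,\om'(|x|)\frac{\la A(0)x,e_n\ra}{|x|}\Big)-C\psi(|x|).
\]
The factor in parentheses lies in $[0,2]$. By \eqref{bdry} and \eqref{om}, the
right-hand side is therefore at least $(\lambda\Lambda-C)\psi(|x|)$. This is
positive if $\Lambda$ is large.
\end{proof}

\section{A first variation inequality and the Carleman estimate}\label{S:carl}

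In this section we keep the coordinates centered at $y$, and all integrals are
over $\Om$. Let $\D$ be the class of $v\in W^{1,2}_0(\Om)$, extended by zero,
which have compact support in $B_{R_0}\setminus\{0\}$ and satisfy
$Lv\in L^2(\Om)$. Since $A$ is Lipschitz, $\D$ is stable under multiplication by
functions smooth in $B_{R_0}\setminus\{0\}$.

The boundary enters through the following Rellich inequality. We prove it by
comparing the energy of $v$ with that of a copy of $v$ pulled into $\Om$ along
$Z$.

\begin{lemma}[First variation of the energy]\label{L:var}
There is a universal $C_1$ such that
\[
2\int Lv\,Zv\ \ge\ \int(n-2-C_1\om)\la ADv,Dv\ra,\qquad v\in\D .
\]
\end{lemma}

\begin{proof}
The field $Z$ is Lipschitz in $B_{R_0}$. So, for small $t>0$, the map
$F_t(x)=x+tZ(x)$ is bi-Lipschitz there, and its image contains the support $S$
of $v$. We claim that the compact set $F_t^{-1}(S)$ lies in $\Om$. If
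$x\notin\Om$ and $F_t(x)\in S\subset\overline\Om$, the segment from $x$ to
$F_t(x)$ meets $\p\Om$ within distance $Ct$ of $S$. By Lemma \ref{L:rho}(iii)
and uniform continuity, $x_n-a-\varphi(x')$ is strictly increasing along this
segment when $t$ is small. Then $F_t(x)\notin\overline\Om$, a contradiction.
Thus $v_t=v\circ F_t$ belongs to $W_0^{1,2}(\Om)$.

Let $E(v)=\int\la ADv,Dv\ra$. We have $DF_t=(1+t)I+O(t\om)$ and
$A=A\circ F_t+O(t\om)$. Substituting $F_t(x)$ as the variable of integration, we
find
\[
E(v_t)\le\int\big((1+t)^{2-n}+Ct\om\big)\la ADv,Dv\ra .
\]
On the other hand, since $E$ is convex and $v_t-v\in W^{1,2}_0(\Om)$,
\[
E(v_t)-E(v)\ge2\int\la ADv,D(v_t-v)\ra=-2\int Lv\,(v_t-v).
\]
Divide by $t$ and let $t\to0^+$. The difference quotients $(v_t-v)/t$ converge
to $Zv$ in $L^2$, because $v\in W^{1,2}(\Rn)$, and the lemma follows.
\end{proof}

We now define the weight. For a large universal $\kappa$, chosen in the next
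proof, let
\[
\sigma(s)=\exp\Big(-\kappa\int_0^s\om(t)\frac{dt}t\Big),\qquad
\phi(x)=\int_1^{\rho(x)}\sigma(s)\frac{ds}s .
\]
Once $\kappa$ is fixed, the Dini property in \eqref{om} allows us to decrease
$R_0$ so that $\frac12\le\sigma(\rho)\le1$ in $B_{R_0}$. This does not affect
the constants in Lemmas \ref{L:rho} and \ref{L:var}. For
$x,\xi\in B_{R_0}\setminus\{0\}$ with $\rho(x)\le\rho(\xi)$ we then have
\begin{equation}\label{log}
\frac12\log\frac{\rho(\xi)}{\rho(x)}\ \le\ \phi(\xi)-\phi(x)\ \le\
\log\frac{\rho(\xi)}{\rho(x)} .
\end{equation}

\begin{prop}[Carleman estimate]\label{P:carl}
There are universal $\kappa,R_0,C$ such that, for all $w\in\D$ and
$\tau\ge C(1+\sqrt M)$,
\begin{equation}\label{carl}
\int\om\Big(\tau|Dw|^2+\tau^3\frac{w^2}{|x|^2}\Big)e^{-2\tau\phi}
\le C\int|x|^2(Lw-Vw)^2e^{-2\tau\phi}.
\end{equation}
\end{prop}

\begin{proof}
Put $v=e^{-\tau\phi}w\in\D$ and $f=e^{-\tau\phi}(Lw-Vw)$. Our multiplier is
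\[
Tv=2Zv+mv,\qquad m=n-2-(C_1+2)\om .
\]
We have $|Dm|\le C\om/|x|$. Lemma \ref{L:var} and an integration by parts
therefore give
\begin{equation}\label{one}
\int Lv\,Tv\ge\int\big(2\om\la ADv,Dv\ra-v\la ADv,Dm\ra\big)
\ge\int\om\Big(\lambda|Dv|^2-C\frac{v^2}{|x|^2}\Big).
\end{equation}
Next, if $g$ is of class $W^{1,\infty}$ in $\Om$ near the support of $v$, then
\begin{equation}\label{two}
\int gv\,Tv=-\int\big(Zg+(\dv Z-m)g\big)v^2,\qquad\text{where }\
\dv Z-m=2+O(\om).
\end{equation}
We apply this to $Q=\la AD\phi,D\phi\ra=\sigma(\rho)^2\mu\rho^{-2}$. From
$Z\rho=\mu\rho$ and Lemma \ref{L:rho}(ii),
\[
\frac{ZQ}Q=-2\kappa\mu\,\om(\rho)+\frac{Z\mu}\mu-2\mu
=-2-2\kappa\mu\,\om(\rho)+O(\om),
\]
with $O(\om)$ independent of $\kappa$. Since $\mu\,\om(\rho)\ge c\,\om$, we can
fix $\kappa$ so that $ZQ+(\dv Z-m)Q\le-\om Q$. We then fix $R_0$ as described
before \eqref{log}, which gives $Q\ge c|x|^{-2}$. Now use \eqref{two} with $g=Q$
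and with $g=V$. Since $\om|x|^{-2}\ge1$, we obtain
\begin{equation}\label{three}
\int(\tau^2Q-V)v\,Tv\ge(c\tau^2-CM)\int\om\frac{v^2}{|x|^2}.
\end{equation}

Finally, $AD\phi=bZ$, where $b=\sigma(\rho)\rho^{-2}$ is comparable to
$|x|^{-2}$. As above, $Zb/b=-2+O(\om)$, and so $L\phi=\dv(bZ)=b\,(m+O(\om))$.
Therefore
\begin{align*}
f&=Lv+(\tau^2Q-V)v+\tau\big(2\la AD\phi,Dv\ra+vL\phi\big)\\
&=Lv+(\tau^2Q-V)v+\tau b\,\big(Tv+O(\om)v\big).
\end{align*}
Multiply by $Tv$ and integrate. The term $\tau b\,(Tv)^2$ controls the two mixed
terms, because
\[
|f\,Tv|+C\tau b\,\om\,|v\,Tv|\le\tau b\,(Tv)^2+\frac{f^2}{2\tau b}
+C\tau b\,\om^2v^2 .
\]
With \eqref{one} and \eqref{three} we arrive at
\[
\int\om\Big(\lambda|Dv|^2+(c\tau^2-C\tau-CM)\frac{v^2}{|x|^2}\Big)
\le\frac C\tau\int|x|^2f^2 .
\]
For $\tau\ge C(1+\sqrt M)$, the coefficient of $v^2/|x|^2$ is at least
$c\tau^2/2$. Since $e^{-\tau\phi}|Dw|\le|Dv|+C\tau|v|/|x|$, this proves
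\eqref{carl}.
\end{proof}

\section{The growth lemma}\label{S:growth}

We now apply \eqref{carl} to the solution $u$ of Theorem \ref{main}. We write
$\|\cdot\|_E$ for the norm of $L^2(\Om\cap E)$, and set $\delta=\lambda/1000$.

\begin{lemma}\label{L:growth}
There is a universal $C_2$ with the following property. Let $y\in\overline\Om$
and $0<R\le R_0$ be such that $\p\Om\cap B_R(y)$ is contained in $\Gamma$ (it
may be empty), and let $\tau\ge C_2(1+\sqrt M)$. Then
\[
\|u\|_{B_{\delta R}(y)}\ge e^{-\tau}\quad\Longrightarrow\quad
\|u\|_{B_r(y)}\ge r^{3\tau}\ \text{ for all }0<r\le\delta R .
\]
\end{lemma}

\begin{proof}
Use the coordinates centered at $y$. For $\chi\in C_0^\infty(B_R)$, the function
$\chi u$ is continuous in $\overline\Om$ and zero on $\p\Om$, so it lies in
$W^{1,2}_0(\Om)$. Testing \eqref{eq} with functions of the form $\chi^2u$ gives
Caccioppoli's inequality
\[
\|Du\|_{B_{s/2}}\le C(s^{-1}+\sqrt M)\|u\|_{B_s}\le C\tau s^{-1}\|u\|_{B_s},
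\qquad 0<s\le R .
\]
Now choose $\chi$ equal to $1$ for $r/2\le|x|\le R/4$, equal to $0$ for
$|x|\le r/4$ and for $|x|\ge R/2$, and with $|x||D\chi|+|x|^2|D^2\chi|\le C$.
Then $w=\chi u\in\D$, and
\begin{equation}\label{comm}
Lw-Vw=2\la AD\chi,Du\ra+uL\chi .
\end{equation}
This function is supported in the two shells $S_s=\{s/4\le|x|\le s/2\}$,
$s=r,R$, and on each of them
$\big\||x|(Lw-Vw)\big\|_{S_s}\le C\tau s^{-1}\|u\|_{B_s}$. Since
$\om|x|^{-2}\ge1$, the estimate \eqref{carl} yields
\begin{equation}\label{shell}
\|ue^{-\tau\phi}\|_{B_{\delta R}\setminus B_{r/2}}\le
C\sum_{s=r,R}s^{-1}\|u\|_{B_s}\max_{S_s}e^{-\tau\phi}.
\end{equation}

Let $\phi_*=\sup_{B_{\delta R}}\phi$. If $0<|x|<\delta R$, Lemma \ref{L:rho}(i)
shows that $\rho(\xi)/\rho(x)\ge\lambda/(16\delta)>e^4$ for $\xi\in S_R$, and
that $\rho(\xi)/\rho(x)\ge r$ for $\xi\in S_r$. By \eqref{log} it follows that
$\phi\ge\phi_*+2$ on $S_R$, and $\phi\ge\phi_*+\log r$ on $S_r$. Multiply
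\eqref{shell} by $e^{\tau\phi_*}$ and add $\|u\|_{B_{r/2}}$ to both sides. Since
$R^{-1}\|u\|_{B_R}\le CR^{n/2-1}\le C$, we get
\[
e^{-\tau}\le\|u\|_{B_{\delta R}}\le Cr^{-\tau-1}\|u\|_{B_r}+Ce^{-2\tau}.
\]
If $C_2$ is large, the last term is at most $e^{-\tau}/2$. Hence
$\|u\|_{B_r}\ge e^{-\tau}r^{\tau+1}/(2C)$, and this is at least $r^{3\tau}$
because $r\le1/e$ and $\tau$ is large.
\end{proof}

\begin{rmrk}\label{R:sym}
If $A$ is not symmetric, then
$Lw=\dv(\frac12(A+A^T)Dw)+\la\beta,Dw\ra$, where
$\beta_j=\frac12\sum_iD_i(a_{ij}-a_{ji})$ is bounded by $C$. Apply Proposition
\ref{P:carl} to the symmetric part. Since
$|x|^2\la\beta,Dw\ra^2\le C\om|Dw|^2$, the drift is absorbed by the left-hand
side of \eqref{carl} for large $\tau$. So \eqref{carl} holds for $L$ itself. The
only other change is that $2A$ becomes $A+A^T$ in \eqref{comm}.
\end{rmrk}

\section{Proof of Theorem \ref{main}}\label{S:proof}

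It remains to carry a lower bound from a point where $|u|$ is large to $x_0$.
The set $\Om\cap B_2(x_0)$ need not be connected, so we travel through the
interior of $\Om$. Fix a universal $\ell>0$ with $3\ell\le\delta R_0$ and
$\psi(10\ell)\le1/100$.

\begin{lemma}\label{L:path}
To each $p\in\overline\Om$ one can assign $p^*\in\Om$, with $|p-p^*|\le2\ell$,
so that any two of the points $p^*$ are joined by a path in $\Om$ that stays at
distance at least $\ell/2$ from $\p\Om$.
\end{lemma}

\begin{proof}
In each chart of Definition \ref{D:dini} we have $|\varphi(x')|\le\ell/10$ for
$|x'|\le10\ell$. If $\dist(p,\p\Om)\ge\ell$, let $p^*=p$. Otherwise let
$p^*=z-2\ell\nu(z)$, where $z$ is a boundary point nearest to $p$. In both cases
$|p-p^*|\le2\ell$ and $B_\ell(p^*)\subset\Om$.

As $\overline\Om$ is connected, it suffices to join $p^*$ to $q^*$ when
$|p-q|\le\ell$, so that $|p^*-q^*|\le5\ell$. The straight segment will do.
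Indeed, suppose that one of its points $\xi$ is at distance less than $\ell/2$
from some $z\in\p\Om$. In the chart at $z$, the balls $B_\ell(p^*)$ and
$B_\ell(q^*)$ lie in $\Om\cap B_{7\ell}\subset\{x_n<\ell/10\}$. By convexity
$B_\ell(\xi)\subset\{x_n<\ell/10\}$, which contradicts $|\xi|<\ell/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta=\delta\ell/4$, and pick $p\in\Om\cap B_1(x_0)$ with $|u(p)|\ge1/2$. We
use the local boundedness estimate \cite[Theorem 8.25]{GT}, applied to $\pm u$:
if $\p\Om\cap B_s(p)\subset\Gamma$ and $s^2\|V\|_{L^\infty}\le1$, then
\begin{equation}\label{moser}
\sup_{\Om\cap B_{s/2}(p)}|u|\le Cs^{-n/2}\|u\|_{B_s(p)} .
\end{equation}
Taking $s=\eta/(1+\sqrt M)$, we find
\[
\|u\|_{B_\eta(p)}\ge c(1+\sqrt M)^{-n/2}\ge e^{-\tau_0},\qquad
\tau_0=C_3(1+\sqrt M),
\]
for a universal $C_3\ge C_2$.

On the path that Lemma \ref{L:path} provides from $p^*$ to $x_0^*$, choose
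points $y_1=p^*,y_2,\dots,y_N=x_0^*$ with $|y_{i+1}-y_i|\le\eta$ and with $N$
minimal. Minimality forces $|y_i-y_j|>\eta$ whenever $|i-j|\ge2$. Thus
$N\le C(1+\eta^{-1}\diam\Om)^n$, which is a universal bound.

Let $\gamma=3\log(1/\eta)\ge1$. We claim that
\begin{equation}\label{chain}
\|u\|_{B_\eta(y_i)}\ge\exp(-\gamma^i\tau_0),\qquad i=1,\dots,N .
\end{equation}
We have $B_\eta(p)\subset B_{\delta R_0}(y_1)$ and
$B_{R_0}(y_1)\subset B_2(x_0)$. So the case $i=1$ follows from Lemma
\ref{L:growth} with $R=R_0$, $\tau=\tau_0$ and $r=\eta$. Next,
$B_\eta(y_i)\subset B_{\delta\ell/2}(y_{i+1})$ and
$B_{\ell/2}(y_{i+1})\subset\Om$. So the same lemma, with $R=\ell/2$,
$\tau=\gamma^i\tau_0$ and $r=\eta$, takes us from $i$ to $i+1$. This proves
\eqref{chain}.

Finally, $B_\eta(y_N)\subset B_{\delta R_0}(x_0)$. We apply Lemma \ref{L:growth}
once more, at $x_0$, with $R=R_0$ and $\tau=\gamma^N\tau_0$. Since $|B_r|\le1$
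for $r\le\delta R_0$, we conclude that
\[
\|u\|_{L^\infty(\Om\cap B_r(x_0))}\ge\|u\|_{B_r(x_0)}
\ge r^{3\gamma^NC_3(1+\sqrt M)},\qquad 0<r\le\delta R_0 .
\]
This is \eqref{goal}, with $r_0=\delta R_0$.
\end{proof}

\begin{thebibliography}{BGM}

\bibitem[AE]{AE}
V. Adolfsson \& L. Escauriaza, \emph{$C^{1,\alpha}$ domains and unique
continuation at the boundary}, Comm. Pure Appl. Math. \textbf{50} (1997),
935--969.

\bibitem[Bk]{Bk}
L. Bakri, \emph{Quantitative uniqueness for Schr\"odinger operator}, Indiana
Univ. Math. J. \textbf{61} (2012), 1565--1580.

\bibitem[BG]{BG}
A. Banerjee \& N. Garofalo, \emph{Quantitative uniqueness for elliptic equations
at the boundary of $C^{1,\operatorname{Dini}}$ domains}, arXiv:1605.02363.

\bibitem[BGM]{BGM}
A. Banerjee, N. Garofalo \& R. Manna, \emph{Carleman estimates for
Baouendi--Grushin operators with applications to quantitative uniqueness and
strong unique continuation}, arXiv:1903.08382.

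\bibitem[DF]{DF}
H. Donnelly \& C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian
manifolds}, Invent. Math. \textbf{93} (1988), 161--183.

\bibitem[EV]{EV}
L. Escauriaza \& S. Vessella, \emph{Optimal three cylinder inequalities for
solutions to parabolic equations with Lipschitz leading coefficients}, Contemp.
Math. \textbf{333} (2003), 79--87.

\bibitem[GL]{GL}
N. Garofalo \& F. Lin, \emph{Monotonicity properties of variational integrals,
$A_p$ weights and unique continuation}, Indiana Univ. Math. J. \textbf{35}
(1986), 245--268.

\bibitem[GT]{GT}
D. Gilbarg \& N. S. Trudinger, \emph{Elliptic partial differential equations of
second order}, Classics in Mathematics, Springer, Berlin, 2001.

\bibitem[KZ]{KZ}
C. Kenig \& Z. Zhao, \emph{Boundary unique continuation on $C^1$-Dini domains
and the size of the singular set}, arXiv:2102.07281.

\bibitem[Ku1]{Ku1}
I. Kukavica, \emph{Quantitative uniqueness for second-order elliptic operators},
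Duke Math. J. \textbf{91} (1998), 225--240.

\bibitem[Ku2]{Ku2}
I. Kukavica, \emph{Quantitative uniqueness and vortex degree estimates for
solutions of the Ginzburg--Landau equation}, Electron. J. Differential Equations
\textbf{2000}, No. 61.

\bibitem[KN]{KN}
I. Kukavica \& K. Nystr\"om, \emph{Unique continuation on the boundary for Dini
domains}, Proc. Amer. Math. Soc. \textbf{126} (1998), 441--446.

\bibitem[Li]{Li}
G. M. Lieberman, \emph{The Dirichlet problem for quasilinear elliptic equations
with continuously differentiable boundary data}, Comm. Partial Differential
Equations \textbf{11} (1986), 167--229.

\bibitem[OV]{OV}
R. Ognibene \& B. Velichkov, \emph{Boundary regularity of the free interface in
spectral optimal partition problems}, arXiv:2404.05698.

\bibitem[WZ]{WZ}
Z. Wang \& J. Zhu, \emph{Bounds of singular sets for elliptic equations in
$C^{1,\operatorname{Dini}}$ domains with singular potentials}, arXiv:2609.21988.

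\bibitem[Zhu]{Zhu}
J. Zhu, \emph{Quantitative uniqueness of elliptic equations}, Amer. J. Math.
\textbf{138} (2016), 733--762.

\bibitem[ZZ]{ZZ}
J. Zhu \& J. Zhuge, \emph{Nodal sets of Dirichlet eigenfunctions in quasiconvex
Lipschitz domains}, arXiv:2303.02046.

\end{thebibliography}
\end{document}
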